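# Creeping Threshold, Stability and Streak Formation in the Phase Field Model of a Sweeping Interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze rigorously the phase field model of a sweeping interface that Iwashita, Hayase and Nakanishi studied by simulation. The ratio $\alpha$ of material mobility to driving force has a sharp threshold at $12$. Below it, steady flat fronts and their growth rates have regular limits as the diffusion constant $D$ vanishes, with a short-wave cutoff independent of $D$. Above it, there are fronts that creep at a speed of order $D$. For $8<\alpha<12$, low density and small $D$, we prove that flat fronts are unstable. At $D=0$ and generic parameters in this range, we construct curved fronts that deposit periodic streaks. At high density, for any fixed $D>0$, flat fronts have no growing mode at any wavelength.

KEYWORDS: sweeping interface, phase field model, traveling front, transverse instability, pattern formation

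---

When a thin layer of water and starch dries between glass plates, the retreating meniscus gathers the grains and deposits them as a labyrinth, as Yamazaki and Mizuguchi discovered [1]. Iwashita, Hayase and Nakanishi (IHN) [2] described this process by a phase field coupled to a conserved density. Their simulations show a steady flat front, a density discontinuity in the absence of diffusion, and curved fronts that leave streaks. They argued that a long flat front is unstable. They also asked whether a small diffusion can remove the discontinuity without affecting the pattern.

Related work has used other models. Nakanishi [3] proposed a boundary dynamics in which, within a quasi-steady approximation, all wave numbers are unstable without diffusion. There are also a lattice model [4], other phase field models [5], and a theory of frictional labyrinths [6]. We know of no rigorous analysis of the IHN equations.

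Here we treat those equations without approximation. We determine the small diffusion limit of flat fronts, prove the instability and the formation of streaks, and show that the instability disappears at high density.

In the units of ref. 2, the phase field $u$ and the density $v\ge0$ obey

$$
u_t=\nabla^2u+g(u)\Big(u-\frac12-\frac{b_0}{1+v}\Big),\qquad
v_t=-\nabla\cdot\Big(\frac{A_0v}{1+v}\nabla u-Dg(u)\nabla v\Big). \tag{1}
$$

Here $g(u)=u(1-u)$, $A_0>0$, $0<b_0<1/2$, and $D\ge0$ is the $D_0$ of ref. 2. The unswept density is $v_0>0$. The standard values of IHN are $A_0=8$, $b_0=0.4$, $v_0=0.5$ and $D=1$. Put

$$
\alpha=\frac{A_0}{b_0},\qquad \beta=\frac{b_0}{1+v_0},\qquad \epsilon=\frac{v_0}{1+v_0},\qquad \rho=\frac{v-v_0}{1+v_0}.
$$

Then the driving term is $b(\rho)$ and the flux of $\rho$ is $f(\rho)\nabla u-Dg\nabla\rho$, where

$$
b=\frac{\beta}{1+\rho},\qquad f=\alpha\beta\,\frac{\rho+\epsilon}{1+\rho}.
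$$

We write $s=1/\sqrt2$. The letters $K$ and $\kappa$ denote positive constants that are uniform in the limit under discussion.

We begin with one dimension. A *front* is a solution $U(z),\rho(z)$, with $z=x-ct$ and $c>0$, in which $U$ increases from $0$ to $1$, $\rho$ is bounded, and $\rho$ and its flux vanish at $+\infty$. We fix $U(0)=1/2$, use primes for $d/dz$, and set

$$
p=U'>0,\qquad q=p/g,\qquad T=2U-1,\qquad E=p^2-g^2/2 .
$$

Integrating the density equation once gives

$$
\mathcal D[p]:=pp_U+cp+gT/2=gb,\qquad Dg\rho'=fp-c\rho. \tag{2}
$$

The first equation has the equivalent forms

$$
q'=b-cq+T(q^2-\tfrac12),\qquad E_U=2(gb-cp). \tag{3}
$$

Let $\mathcal A_\mu[S]$ be the bounded solution $W$ of $\mu gW'+W=S$. It is an average of $S$ over the points behind $z$, and $\mathcal A_0$ is the identity. The second equation of (2) reads

$$
W:=\frac{c\rho}{\alpha\beta}=\mathcal A_\mu\Big[\frac{\rho+\epsilon}{1+\rho}\,p\Big],\qquad \mu=\frac Dc, \tag{4}
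$$

so $\rho>0$. For constant $b=\beta$ the unique front [7] is $U_0=1/(1+e^{-sz})$, with $p_0=sg$ and $c=\sqrt2\beta$. On this profile define

$$
W_\mu=\mathcal A_\mu[p_0]=\frac s\mu\int_{-\infty}^ze^{[\chi(x)-\chi(z)]/\mu}dx,\qquad
\Lambda(\mu)=12\int_0^1\frac{p_0}{W_\mu}\,dU_0, \tag{5}
$$

where $\chi=2z+2\sqrt2\sinh sz$. We set $W_0=p_0$, $W_\infty=0$ and $\Lambda(\infty)=\infty$. The function $\Lambda$ is analogous to Cahn's solute drag integral [8].

**Theorem 1.**

(a) A front exists for all small $D>0$. If $\beta\le4/15$, one exists for every $D>0$.

(b) If $\alpha<12$, a front also exists for $D=0$, and all fronts satisfy $\kappa(\alpha)\beta\le c\le\sqrt2\beta$. Every sequence of fronts with $D\to0$ has a subsequence converging uniformly to a smooth front with $D=0$.

(c) If $\alpha>12$, there are fronts with $\kappa D\le c\le KD$ for all small $D>0$. Every limit point $\mu$ of $D/c$ as $D\to0$ solves $\Lambda(\mu)=\alpha$.

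(d) No front exists for $D=0$ if

$$
\frac{12}{\alpha}\Big(1-\frac{v_0}v\Big)+\frac{3b_0}{1+v}\le1\quad\text{for all }v\ge v_0. \tag{6}
$$

If also $\alpha>12$, then (c) describes all fronts at small $D$.

Condition (6) holds when $\alpha\ge12$ and $v_0\ge3b_0$. Thus for $v_0\ge3b_0$, a diffusionless front exists if and only if $A_0<12b_0$. The standard values have $\beta=4/15$ and $\alpha=20$. For them the left side of (6) is at most $0.9$, because $4v\le(1+v)^2$. Parts (a), (c) and (d) therefore apply to them.

We prove the theorem by shooting in $c$. For each $c>0$ and $D\ge0$, exactly one solution of (2) leaves $U=0$ with $p>0$ and bounded $\rho$. To see this, take $\ln[U/(1-U)]$ as the independent variable. At $-\infty$, the equation for $q$ has the attracting rest point $q_->0$, where $q_-^2+cq_-=\frac12+\beta$. By (4), $\rho$ is $O(g)$ and depends on $q$ with Lipschitz constant $O(g)$. The contraction principle therefore applies on a half line. We call this solution the *orbit*, and follow it while $p>0$ and $U<1$. Along it $p<1$, since $(p^2)_U\le2g$.

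Let $\rho_*(p)\le\alpha\beta p/c$ be the nonnegative root of $fp=c\rho$. Concavity of $f$ gives $fp-c\rho=-\tilde a(\rho-\rho_*)$ with $\tilde a\ge cf(0)/f(\rho_*)\ge c\epsilon$. Hence

$$
Dg(\rho-\rho_*)'+\tilde a(\rho-\rho_*)=-Dg\rho_*'. \tag{7}
$$

So $\rho-\rho_*=O(D)$ when $c$ is bounded below. Orbits thus depend continuously on $(c,D)$, including at $D=0$.

An orbit *overshoots* if it reaches $U=1$ with $p>0$. This is an open condition, because $(p^2)_U$ is bounded. An orbit that reaches $U=1$ with $p=0$ is a front, and then $q\to q_+>0$, where $q_+^2-cq_+=\frac12-\beta$.

**Lemma 1.** An orbit that reaches $U=1$ has $c\le\sqrt2\beta$. It has $q\ge1/4$ for $U\le1/4$, and $q>\max(c,\kappa_1)$ for $U\ge3/4+\beta/2$, where $\kappa_1^2=(1-2\beta)/8$. For a front, $q=s+O(\beta)$ uniformly.

*Proof.* If $c>\sqrt2\beta$, then $q_-<s<q_+$, and $q'<0$ at $q=s$. Thus $q$ tends neither to $q_+$ nor to infinity, and the orbit cannot reach $U=1$.

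Now let $c\le\sqrt2\beta$. Then $q_->1/4$, and $q'>0$ when $U\le1/4$ and $q\le1/4$. If $U\ge3/4+\beta/2$ and $q\le\max(c,\kappa_1)$, then $q'\le-\kappa_1^2$ from that point on, so $q$ vanishes before $U=1$.

For a front, $E$ vanishes at both ends, and (3) gives $|E|\le K\beta g^2(1+\sup q)$. This first bounds $q$ and then gives the last claim. ∎

**Lemma 2.** Orbits with sufficiently small $D\ge0$ that reach $U=1$ have $p$ uniformly bounded below on compact subsets of $0<U<1$. If $\beta\le4/15$, the same holds for overshooting orbits with any $D$. Limits of such orbits with $c>0$ therefore reach $U=1$.

*Proof.* Reaching $U=1$ requires

$$
p^2\ge2\int_U^1g\,(U-\tfrac12-\beta)\,dU .
$$

The right side is positive on $[U_1,1)$ for some $U_1<\frac12+\beta$, so it remains to treat $U\le U_1$. If $c$ is small, use $p^2\ge g^2/2-2c$ and Lemma 1. Otherwise, by (7), $b$ is close to $\beta$ wherever $p$ and $D$ are small, and then $p_U>0$. This proves the first claim. For $D=0$ the bound is uniform in $\epsilon$.

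Now let $\beta\le4/15$, so that $c<0.38$. Put $m=7/30$ and $y=1-U$. Define positive $q_1,q_2$ by $q_1^2+cq_1=\frac12$ and $q_2^2-cq_2=m$. Both are at most $s$. The parabolas $p_1=U(q_1-U/(2q_1))$ and $p_2=y(q_2-y/(2q_2))$ satisfy

$$
\mathcal D[p_1]=-U^2(\tfrac12-U)\Big(\frac1{2q_1^2}-1\Big),\qquad
\mathcal D[p_2]=\frac{4g}{15}+y^2(m-y)\Big(\frac1{2q_2^2}-1\Big).
$$

Thus $p_1$ is a subsolution for $U\le1/2$, and $p_2$ is a supersolution for $y\le m$. An overshooting orbit must therefore have

$$
p(\tfrac12)\ge p_*:=(q_1-c)/4,\qquad p(\tfrac{23}{30})\ge m(q_2+c)/2 .
$$

Suppose a limit of such orbits vanishes at $U=\frac12+x$ between these points. Integrate $(p^2)_U\ge-2cp-(U-\frac12)/2$ from the last preceding point where $p=p_*$. This gives $p_*^2\le2cp_*x+x^2/4$, so $x\ge0.96p_*$. Beyond the zero, $(p^2)_U\le(\frac{23}{30}-U)/2$ gives $\frac4{15}-x\ge m(q_2+c)$. Since $q_1\ge s-c/2$ and $q_2\ge\sqrt m+c/2$, adding the two bounds yields

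$$
\tfrac4{15}\ge0.24s+m^{3/2}-0.01c>0.27,
$$

which is false. ∎

**Lemma 3.** We have $\Lambda(0)=12$, and $\Lambda(\mu)>12$ for $\mu>0$. Consider a sequence of orbits with $c/\beta\to0$ and $D/c\to\mu\in[0,\infty]$.

(i) If none overshoots, then $\Lambda(\mu)\le\lim\alpha$. Here $\beta$ and $\epsilon$ may vary, and $\alpha$ may be any convergent sequence.

(ii) If all reach $U=1$, $\mu<\infty$, and $\alpha,\beta,\epsilon$ are fixed, then $\Lambda(\mu)\ge\alpha$.

*Proof.* Let $X=W_\mu/p_0$. Multiplying $\mu gW_\mu'+W_\mu=p_0$ by $W_\mu/g$ and integrating gives $\int X^2dU=\int X\,dU$. The Cauchy–Schwarz inequality yields $\int X\le1$, and then $\int X^{-1}\ge1$. Equality requires $X\equiv1$, that is, $\mu=0$.

(i) At the end of the orbit $E=-g^2/2\le0$, so $\int gb\,dU\le c\int p\,dU$. Hence $|E|\le2c$ everywhere. The end point, which is at least $1/2$, tends to $1$, and $p\to sg$ uniformly. By (4), $\limsup W\le W_\mu$ pointwise. Since

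$$
b/c=1/(c/\beta+\alpha W),
$$

Fatou's lemma gives $\int g/W_\mu\,dU\le(s/6)\lim\alpha$. This is the claim.

(ii) Lemmas 1 and 2 bound $q$ below. Then a small multiple $\kappa g$ is a subsolution of $(D/c)gW_U+W/p\ge\epsilon$. So $W\ge\kappa g$ and $gb/c\le K$. It follows that $E=O(c)$, $\rho\to\infty$ and $W\to W_\mu$ pointwise. Apply dominated convergence to $\int gb\,dU\ge c\int p\,dU$. ∎

*Proof of Theorem 1.* Suppose Lemma 2 applies, the orbit overshoots at $c_1$, and it does not overshoot at some $c_2>c_1$. Then the first non-overshooting speed in $(c_1,c_2]$ gives a front.

(a) For fixed $D>0$, small speeds overshoot by Lemma 3(i) with $\mu=\infty$. Speeds above $\sqrt2\beta$ do not.

(b) Since $\Lambda\ge12>\alpha$, Lemma 3(i) shows that all orbits with $c<\kappa(\alpha)\beta$ overshoot, for every $D\ge0$. This gives existence and the bounds on $c$. Lemmas 1 and 2 give $\kappa\le q\le K$ for small $D$, so the tails are uniformly exponential. Continuous dependence gives the convergence.

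(c) By Lemma 3(ii), orbits with $D=0$ and small $c_2$ do not reach $U=1$. By Lemma 2, this persists at fixed $c_2$ for small $D>0$. There is then a front with $c\le c_2$. We obtain fronts with $c\to0$ as $D\to0$. The two parts of Lemma 3 give $\Lambda(\mu)=\alpha$ at each limit point, which excludes $\mu=0$ and $\mu=\infty$.

(d) For $D=0$, eq. (2) gives $bp/c=(1-v_0/v)/\alpha$. So (6) implies $b\le c/(12p+3c)$. The curve $\bar p=sg-cT/6$ is positive at $U=0$, vanishes before $U=1$, and has $\mathcal D[\bar p]=\frac c6(s-\frac23cT)$. Using $4g=1-T^2$, we find

$$
\frac{12\bar p+3c}{c}\,\mathcal D[\bar p]-g
=sc\Big(\frac12-\frac{2T}3+\frac{T^3}3\Big)-c^2\Big(\frac T3-\frac{2T^2}9\Big).
$$

For $|T|\le1$, the first bracket exceeds $1/8$ and the second is at most $1/8$. The expression is therefore positive for $c\le s$. Such an orbit cannot cross $\bar p$ from below. With Lemma 1, this shows that no orbit reaches $U=1$. Lemma 2 now forces $c\to0$ for all fronts as $D\to0$, and Lemma 3 applies to them. ∎

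We record one more consequence of (7). Comparison with $\pm KDg^2$, which is valid where $Dg$ is small, gives $\rho-\rho_*=O(Dg^2)$. Thus every front has $\rho,\rho'=O(g)$. Put

$$
a=c-f_\rho p .
$$

For $\alpha<12$ and small $D$, these bounds are uniform, $a\ge c\epsilon/2$, and $a'=O(g)$.

We turn to two dimensions. Perturb a front by $(\phi,\psi)e^{\lambda t+iky}$. With $\zeta=\lambda+k^2$ and $R=\partial_u[g(u)(u-\frac12-b)]$, the linearized equations are

$$
\begin{aligned}
&\phi''+c\phi'+(R-\zeta)\phi=gb_\rho\psi,\\
&F'=(\lambda+Dk^2g)\psi-k^2f\phi,\qquad F:=a\psi+Dg\psi'-f\phi'-DT\rho'\phi .
\end{aligned} \tag{8}
$$

A *growing mode* is a nonzero solution with $\operatorname{Re}\lambda>0$ for which $\phi,\phi',\psi,F$ vanish at both ends. Let $\sigma(k)$ be the supremum of $\operatorname{Re}\lambda$ over growing modes, or zero if there are none.

Write $\phi=-ph$ and $\psi=\eta-\rho'h$. Then $h$ is the forward displacement of a level line of $u$, and $\eta$ is the density change on that line. Using (2), we obtain $F=a\eta+Dg\eta'+c\rho h'$ and

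$$
\zeta h=h''+(c+2p'/p)h'-|b_\rho|\eta/q, \tag{9}
$$

$$
(\lambda+Dk^2g)\eta-(a\eta+Dg\eta')'=S:=\lambda\rho'h+c(\rho h')'-ck^2\rho h. \tag{10}
$$

The equation for $\phi$ has forcing $O(g)$, and its homogeneous decay rates are at least $q_\pm$. So in a growing mode, $h$, $h'$ and $h''$ increase more slowly than any exponential.

For $D=0$ define

$$
\gamma=\frac{|b_\rho|}{qa},\qquad M(z)=\int_z^\infty\rho\,dx,\qquad P=p^2\exp\int_0^z c(1+\gamma\rho)\,dx .
$$

Eliminating $\eta$ from (9) gives

$$
\mathcal Lh:=(Ph')'/P=\zeta h+\gamma F. \tag{11}
$$

With $\langle\cdot\rangle$ the average with weight $P\,dz$, put

$$
N=\langle c\gamma M\rangle,\qquad \Theta=\langle\gamma\rho\rangle. \tag{12}
$$

The number $N$ compares the effect of lateral sweeping with that of surface tension.

**Theorem 2.**

(a) Let $\alpha<12$. For all small $D\ge0$, every growing mode has $|\lambda|+k^2\le K$, with $K$ independent of $D$. Along the convergent sequences of Theorem 1(b), $\sigma(k)$ converges uniformly to its value for the limit front.

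(b) A front with $D=0$ and $N>1$ has a growing mode with real $\lambda$ for every small $k\ne0$. For any front with $D=0$ and $\Theta\ne1$, the branch through the translation mode is

$$
\lambda=\frac{N-1}{1-\Theta}\,k^2+O(k^4). \tag{13}
$$

(c) Let $8<\alpha<12$. Then $N\to\infty$ as $v_0\to0$, uniformly over diffusionless fronts and locally uniformly in $(A_0,b_0)$. Hence, for each small $v_0$, all fronts with small $D\ge0$ are unstable to corrugation, with $\max_k\sigma(k)$ bounded below independently of $D$.

*Proof.* (a) We use a Goodman weight [9], $\omega=e^{BU}$, and the norms

$$
|\psi|_+^2=\int\omega g|\psi|^2dz,\qquad |\phi|_-^2=\int\omega g^{-1}|\phi|^2dz .
$$

The function $\hat\phi=(\omega/g)^{1/2}\phi$ satisfies

$$
\hat\phi''-\zeta\hat\phi=(\omega g)^{1/2}b_\rho\psi+O(|\hat\phi|+|\hat\phi'|),
$$

where the last constant depends on $B$. Since $\operatorname{Re}\zeta\ge0$, the Fourier transform bounds $\|\hat\phi''\|_2+|\zeta|^{1/2}\|\hat\phi'\|_2+|\zeta|\|\hat\phi\|_2$ by a constant times the $L^2$ norm of the right side. For $|\zeta|$ large in terms of $B$, the lower order terms are absorbed. We obtain

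$$
|\phi''|_-+|\phi'|_-+|\zeta||\phi|_-\le K|\psi|_+,
$$

with $K$ independent of $B$.

Multiply the second equation of (8) by $\omega\bar\psi$, integrate, and take the real part. The transport term contributes

$$
\tfrac12\int(a\omega'-a'\omega)|\psi|^2dz\ge(\kappa B-K)|\psi|_+^2 .
$$

Therefore

$$
(\kappa B-K)|\psi|_+^2+D|\psi'|_+^2\le KDB\,|\psi|_+\big(|\psi'|_++|\psi|_+\big).
$$

Choosing $B$ large and then $D$ small forces $\psi=\phi=0$. As $|\lambda|+k^2\le2|\zeta|$, the cutoff follows.

For bounded $(\lambda,k)$, we eliminate $\psi$ by a Riccati transformation [10]. Let $\mathbf y=(\phi,\phi',F)$, and seek an invariant relation $\psi=(\ell_0+\ell_1)\cdot\mathbf y$ with $\ell_0=(0,f,1)/a$. Equation (8) requires

$$
Dg\ell_1'+a\ell_1=Dg\,Q(z,\ell_1),
$$

where $Q$ is a quadratic polynomial in $\ell_1$ with uniformly bounded coefficients. The inverse of $a+Dg\partial_z$ has supremum norm at most $1/\inf a$. Contraction thus gives a solution $\ell_1=O(Dg)$, analytic in $(\lambda,k^2)$.

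The defect $d=\psi-(\ell_0+\ell_1)\cdot\mathbf y$ obeys $Dg\,d'=-(a+O(Dg))d$. It is unbounded at $-\infty$ unless it is zero. Modes therefore solve a three-dimensional system for $\mathbf y$. Its matrix converges uniformly to that for $D=0$, with uniformly exponential tails.

At $\pm\infty$, the eigenvalues of this matrix are $\lambda/c$ and the roots of $\nu^2+c\nu=\zeta+\frac12\mp\beta$. For $\operatorname{Re}\lambda\ge0$, exactly one of them, $\nu_\pm$, has negative real part. Take the solution with $\phi\sim e^{\nu_+z}$ at $+\infty$, and define the Evans function

$$
\mathcal E(\lambda,k^2)=\lim_{z\to-\infty}e^{-\nu_-z}\phi(z).
$$

The standard construction [11] applies, because the coefficients converge exponentially and $\nu_\pm$ are simple eigenvalues of strictly least real part. It shows that $\mathcal E$ is analytic near $\{\operatorname{Re}\lambda\ge0,\ k^2\ge0\}$ and converges locally uniformly with the coefficients. Its zeros with $\operatorname{Re}\lambda>0$ are exactly the growing modes. Hurwitz's theorem and the cutoff give the uniform convergence of $\sigma$.

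(b) At $\lambda=k=0$, the solution is a multiple of $h=1$, $\eta=0$. To first order in $\lambda$ and $k^2$, eq. (10) gives $F=-\lambda\rho-ck^2M$. By (11), the correction $h_1$ then satisfies

$$
(Ph_1')'=P\,[\lambda(1-\gamma\rho)+k^2(1-c\gamma M)],\qquad (Ph_1')(+\infty)=0 .
$$

At $-\infty$, $p\int_z^0dx/P$ is asymptotic to a positive multiple of $e^{\nu_-z}$. Integration therefore gives

$$
\mathcal E=C\,[\lambda(1-\Theta)+k^2(1-N)]+O(|\lambda|^2+k^4),\qquad C>0 .
$$

This proves (13). It also gives $\mathcal E(0,k^2)<0$ for small $k\neq0$ if $N>1$.

Now multiply the term $gb_\rho\psi$ in (8) by a parameter in $[0,1]$. The energy estimate in (a) holds for any front with $D=0$, uniformly in this parameter. So $\mathcal E\ne0$ along this homotopy when $\lambda$ is large and real. At parameter zero, the equation for $\phi$ is scalar with $R-\zeta<0$, and $\mathcal E>0$. Hence the original $\mathcal E(\cdot,k^2)$ has a positive zero.

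(c) Take diffusionless fronts with $\epsilon\to0$ and with $(A_0,b_0)$ converging inside the stated range. By Lemmas 1–3, $c$ and $q$ are bounded above and below. A subsequence converges to a front of the first equation of (2) in which

$$
\rho=\max(\alpha\beta p/c-1,\,0).
$$

This $\rho$ is not identically zero. Otherwise $p=p_0$ and $c=\sqrt2\beta$, so that $\max\alpha\beta p/c=\alpha/8>1$, a contradiction. Let $z_0$ be the left end of an interval on which $\rho>0$. Just to its right, $\rho\le K(z-z_0)$ and $M\ge\kappa$.

Before the limit, $fp=c\rho$ gives

$$
c\gamma=\frac{\beta(\rho+\epsilon)}{q(1+\rho)(\rho^2+2\epsilon\rho+\epsilon)},\qquad c\gamma\rho\le\frac{\alpha\beta^2}{c}\,g .
$$

Thus $P$ is uniformly comparable to $p^2e^{cz}$. Its integral is bounded, since $q>c$ near $U=1$. To the right of $z_0$, $c\gamma$ tends to $\beta/[q\rho(1+\rho)]\ge\kappa/(z-z_0)$. Fatou's lemma gives $N\to\infty$. The last claim follows from (a), (b) and the compactness in Theorem 1(b). ∎

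The same criterion produces streaks like those in Fig. 3 of ref. 2.

**Theorem 3.** Suppose a front with $D=0$ has $N>1$ and $\Theta\ne1$. Then non-flat classical traveling solutions of (1), even and $2\pi/k$-periodic in $y$, bifurcate from it at some $k=k_c\in(0,\infty)$. They have $v=v_0$ far ahead and leave a nonconstant periodic density behind. To leading order in a small finite-dimensional amplitude $\xi\ne0$, their displacement and their deposit $\rho(-\infty,y)$ are

$$
\sum_{n\ge1}\xi_nh_n(z)\cos nky,\qquad
-\sum_{n\ge1}\xi_n(nk_c)^2\Big(\int\rho h_n\,dz\Big)\cos nky, \tag{14}
$$

where $h_n>0$. Each harmonic thus deposits its excess where the interface lags.

*Proof.* For $\lambda=0$, eq. (10) gives $F=-ck^2\int_z^\infty\rho h\,dx$. Then (11) becomes

$$
h=\mathcal T_kh:=k^2(k^2-\mathcal L)^{-1}\Big[c\gamma\int_z^\infty\rho h\,dx\Big].
$$

The operator $k^2(k^2-\mathcal L)^{-1}$ is an average with a positive kernel. By the spectral theorem in $L^2(P\,dz)$, it tends strongly to $\langle\cdot\rangle$ as $k\to0$, and to the identity as $k\to\infty$. So $\mathcal T_k$ has a strictly positive, uniformly bounded kernel with respect to the finite measure $\rho\,dx$. By Jentzsch's theorem [12], its spectral radius $r(k)$ is an algebraically simple eigenvalue with a positive eigenfunction. In particular, $r$ is analytic in $k$.

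By bounded convergence, $\mathcal T_k$ has Hilbert–Schmidt limits at both ends. As $k\to0$, the limit has rank one and eigenvalue $N$. As $k\to\infty$, it is a Volterra operator. Thus $r(0+)=N>1$ and $r(\infty)=0$. Let $k_c=\sup\{k:r(k)>1\}$. Then $r-1$ changes sign at $k_c$, while $r\le1$ near every $nk_c$ with $n\ge2$.

For the nonlinear problem, put $Y=ky$, $u=U+\phi$ and $\tilde c=c+\delta c$, and call the density $\tilde\rho$. Let $H^j$ denote Sobolev spaces of $2\pi$-periodic functions of $Y$. Let $\mathcal Z$ be the space of even functions with $e^{\delta_0|z|}\phi\in L^2_zH^2$, for a small $\delta_0>0$. We require $\phi$ and its derivatives up to second order to have finite $\mathcal Z$ norm, and impose $\iint p\phi=0$. This defines the space and norm of $\Phi=(\phi,\delta c)$.

The steady equations are equivalent to

$$
\mathcal F:=\nabla^2u+\tilde cu_z+g(u)\big(u-\tfrac12-b(\tilde\rho)\big)=0,\qquad
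\tilde c\tilde\rho_z-\nabla\cdot(f\nabla u)=-f\mathcal F. \tag{15}
$$

The Laplacian cancels in the second equation, which becomes $\tilde\rho_z=V\tilde\rho_Y+G$ with

$$
V=\frac{k^2f_\rho u_Y}{\tilde c-f_\rho u_z},\qquad
G=-\frac{f\,[\tilde cu_z+g\,(u-\frac12-b)]}{\tilde c-f_\rho u_z}.
$$

For small $\Phi$, the denominator is close to $a>0$, and $\phi,\nabla\phi\in L^1_zH^3\cap L^\infty_zH^2$. We solve this equation from $z=+\infty$, treating $z$ as time. The $H^3$ energy estimate has Gronwall coefficient $K(g+\|(\phi,\nabla\phi)\|_{H^3})$, which is integrable. It gives a unique solution with $\tilde\rho(+\infty)=0$, a limit at $-\infty$, and

$$
\sup_z\|\tilde\rho-\rho\|_{H^3}\le K\|\Phi\|.
$$

The linear part $\psi[\Phi]$ of $\tilde\rho-\rho$ obeys the same bound. For two arguments of norm at most $\delta$, the remainder $d=\tilde\rho_1-\tilde\rho_2-\psi[\Phi_1-\Phi_2]$ satisfies $d_z=V_1d_Y+G_1d+S_1$. Here $G_1$ is bounded in $L^1_zH^2$. Each term of $S_1$, including $V_1\psi_Y$, is a product of an $O(\delta)$ factor and a difference factor. The $H^2$ energy estimate therefore gives

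$$
\sup_z\|d\|_{H^2}\le K\delta\|\Phi_1-\Phi_2\|.
$$

Consequently $\mathcal F=L(k)\Phi+\mathcal N(\Phi,k)$ in $\mathcal Z$, where $\mathcal N$ is continuous and has Lipschitz constant $O(\delta)$ in $\Phi$.

The operator $L(k)$ is Fredholm of index zero, because $R$ has negative limits and the term $gb_\rho\psi$ is compact. It is diagonal in Fourier modes. The term $-f\mathcal F$ in (15) only multiplies the original linearization by $(1-\mathcal V)^{-1}$, where $\mathcal V\phi=\gamma p\int_z^\infty f\phi\,dx$ is a Volterra operator.

In the zeroth mode, the kernel equation is $\mathcal Lh=(1-\gamma\rho)\,\delta c$. Since $\Theta\ne1$, averaging gives $\delta c=0$, and the constraint on $\phi$ then gives $h=0$. In mode $n\ge1$, $L(k)$ is an invertible factor times $1-\mathcal T_{nk}$.

Lyapunov–Schmidt reduction at $k_c$ thus leaves finitely many equations

$$
m_n(k)\xi_n+O(|\xi|^2)=0,
$$

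one for each $n$ with $r(nk_c)=1$. The functions $m_n(k)$ and $1-r(nk)$ vanish to the same order, namely the order of the pole of the inverse operator in that mode. Hence $\prod m_n$ changes sign at $k_c$. The resulting change of Brouwer degree gives nonzero solutions accumulating at $(0,k_c)$, as in Krasnosel'skii's theorem [13]. Finally, $\psi(-\infty)=F(-\infty)/c$ gives (14). ∎

The condition $\Theta\ne1$ is generic. Vary $b_0$ at fixed $A_0$ and $v_0$. The solvability condition for a flat front is then $(1-\Theta)\,\delta c=\langle b/q\rangle\,\delta b_0/b_0$. So the fronts lie on smooth curves $b_0(c)$, whose critical points are those with $\Theta=1$. By Sard's theorem, almost every $b_0$ has no such front. With Theorem 2(c), streak-forming solutions exist for almost all parameters with $8<\alpha<12$ and sufficiently small $v_0$.

At high density the conclusion is reversed.

**Theorem 4.** Fix $A_0$, $b_0$ and $D$, with either $D>0$, or $D=0$ and $\alpha<12$. For all sufficiently large $v_0$, fronts exist, and none has a growing mode for any $k$.

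*Proof.* As $v_0\to\infty$, we have $\beta\to0$ and $\epsilon\to1$. Theorem 1 gives existence. Suppose a sequence of these fronts has growing modes.

Lemmas 1 and 3(i) give $\kappa\beta\le c\le\sqrt2\beta$. Uniformly in $z$, we have $q\to s$, $U\to U_0$ and $a/c\to1$. Also $f,b_\rho=O(c)$ and $g\le e^{-2|z|/3}$. By (2), the drift $c+2p'/p$ converges uniformly to $2p_0'/p_0$.

Use the norm $\|h\|=\sup e^{-|z|/4}|h|$, and let $\langle\cdot\rangle_0$ be the average with weight $p_0^2$. The operator $\mathcal L_0=\partial_z^2+2(p_0'/p_0)\partial_z$ is conjugate to the Allen–Cahn linearization. In this norm it is sectorial, zero is a simple isolated eigenvalue with projection $\langle\cdot\rangle_0$, and the remaining spectrum has negative real part [14]. Hence, for $\operatorname{Re}\zeta>0$, the equation $(\zeta-\mathcal L_0)h=j$ implies

$$
h=\langle j\rangle_0/\zeta+\tilde h,\qquad (1+|\zeta|)\|\tilde h\|+\|\tilde h'\|+\|\tilde h''\|\le K\|j\|. \tag{16}
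$$

Equation (9) has this form, with

$$
j=-|b_\rho|\eta/q+o(\|j\|). \tag{17}
$$

It suffices to prove $j=0$, since then $h=\eta=0$. Note that $|\lambda|,k^2\le|\zeta|$.

First let $D>0$. Kato's inequality applied to (10) gives $-(a|\eta|+Dg|\eta|')'\le|S|$. Integrating from a maximum point of $|\eta|$ to $+\infty$ gives $(\inf a)\sup|\eta|\le\int|S|\,dz$. With (16) and (17), this yields

$$
\|j\|\le(KI+o(1))\|j\|,\qquad I=\int|\rho'|e^{|z|/4}dz,
$$

where we used $\int\rho\,e^{|z|/4}dz\le4I$. We show that $I\to0$.

Let $z_-<0<z_+$ be the points where $Dg=c$. They tend to infinity, and $|z_\pm|\le\frac32\ln(D/c)$. By (4), $\rho(z_-)=O(c)$. By (2), $\rho'\le Kc$. Between $z_-$ and $z_+$, it follows that $\rho=O(c|\ln c|)$, and then $|\rho'|\le Kc+\rho=O(c|\ln c|)$. This interval contributes $O(c^{5/8}|\ln c|)$ to $I$.

Outside it, differentiate (2) to obtain

$$
(Dg|\rho'|)'+a|\rho'|\le f|p'|\le Kcg .
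$$

Multiply by $e^{|z|/4}$ and integrate, using $a-Dg/4\ge c/2$. The contribution to $I$ is at most

$$
K|\rho'(z_+)|e^{z_+/4}+K\int_{z\notin[z_-,z_+]}ge^{|z|/4}dz,
$$

which tends to zero. Thus $I\to0$ and $j=0$.

Now let $D=0$. Then $\rho,\rho',\rho''=O(g)$ and $\gamma=O(1)$ uniformly. With $\theta(z)=\int_0^zc\,dx/a$, eq. (10) gives

$$
a\eta(z)=\int_z^\infty e^{-\lambda[\theta(x)-\theta(z)]/c}S(x)\,dx .
$$

The last two terms of $S$ contribute $O(c)\|j\|$. So does the term $\lambda\rho'\tilde h$, after one integration by parts. Therefore

$$
j=\frac\lambda\zeta\langle j\rangle_0\Psi+o(\|j\|),\qquad
\Psi(z)=-\gamma(z)\int_z^\infty e^{-\lambda[\theta(x)-\theta(z)]/c}\rho'(x)\,dx .
$$

Since $\Psi$ is bounded, a nonzero $j$ requires $|\langle\Psi\rangle_0|\ge1-o(1)$.

Define $w$ by $w\,d\theta=\gamma p_0^2\,dz/\int p_0^2dz$. Then

$$
|\langle\Psi\rangle_0|\le\int_0^\infty|\mathcal K(t)|\,dt,\qquad
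\mathcal K(t)=-\int w(\theta)\rho_\theta(\theta+t)\,d\theta .
$$

Pass to a subsequence with $c/\beta\to\bar c$. Then $\theta\to z$, and $w$, $\rho_\theta$ and hence $\mathcal K$ converge in $L^1$. In the limit,

$$
\rho=\frac{\alpha p_0}{\bar c},\qquad w=\frac{p_0^2}{s\bar c\,(1+\rho)^2\int p_0^2dz}.
$$

Both functions are even and decrease with $|z|$. For $t\geq0$ it follows that

$$
\mathcal K(t)=\int_0^\infty[w(x-t)-w(x+t)]\,|\rho'(x)|\,dx\ge0 .
$$

The identity $c\int p\,dU=\int gb\,dU$ gives $s\bar c=\langle(1+\rho)^{-1}\rangle_0$. Thus

$$
\int_0^\infty|\mathcal K|\,dt=\int w\rho\,dz=\frac{\langle\rho(1+\rho)^{-2}\rangle_0}{\langle(1+\rho)^{-1}\rangle_0}<1,
$$

a contradiction. ∎

Theorem 4 covers the standard values of $A_0$, $b_0$ and $D$. IHN observed that the shortest length scale of the pattern increases with $v_0$ (their Fig. 6). We find that beyond a finite density no wavelength is linearly unstable, however wide the system. Their general assertion that a long flat interface is unstable thus fails as a linear statement about steady fronts.

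For steady flat fronts, their question about small diffusion has two answers. If $\alpha<12$, the density gradient stays bounded as $D\to0$, and the speed and growth rates approach those of a diffusionless front. The unstable band remains finite, in contrast with the boundary dynamics of ref. 3, where material cannot overflow. At the standard $A_0$, $b_0$ and $v_0$ no such regime exists, because every steady flat front has a speed of order $D$.

These results have limits. We have not proved uniqueness of fronts, or decided linear stability at the particular point $D=1$, $v_0=0.5$ simulated by IHN. The theorems do not exclude transient discontinuities, or curved fronts of finite amplitude coexisting with a linearly stable flat front.

To conclude, the IHN model has a sharp creeping threshold at $A_0=12b_0$. For $8b_0<A_0<12b_0$, low density and small diffusion, its flat fronts are unstable, and without diffusion they generically give rise to streak-depositing fronts. At high density and fixed positive diffusion, the linear instability is absent for every $A_0$ and $b_0$.

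---

1. Y. Yamazaki and T. Mizuguchi: J. Phys. Soc. Jpn. **69** (2000) 2387.
2. T. Iwashita, Y. Hayase and H. Nakanishi: J. Phys. Soc. Jpn. **74** (2005) 1657; cond-mat/0503383.
3. H. Nakanishi: Phys. Rev. E **73** (2006) 061603; cond-mat/0508622.
4. H. Nakanishi, R. Yamamoto, Y. Hayase and N. Mitarai: cond-mat/0606256.
5. Y. Yamazaki: RIMS Kôkyûroku **1191**; S. Komura and Y. Yamazaki: RIMS Kôkyûroku **1472** (2006) 211.
6. B. Sandnes, H. A. Knudsen, K. J. Måløy and E. G. Flekkøy: Phys. Rev. Lett. **99** (2007) 038001.
7. P. C. Fife and J. B. McLeod: Arch. Ration. Mech. Anal. **65** (1977) 335.
8. J. W. Cahn: Acta Metall. **10** (1962) 789.
9. J. Goodman: Arch. Ration. Mech. Anal. **95** (1986) 325.
10. K. W. Chang: SIAM J. Math. Anal. **3** (1972) 520.
11. R. L. Pego and M. I. Weinstein: Philos. Trans. R. Soc. London A **340** (1992) 47.
12. R. Jentzsch: J. Reine Angew. Math. **141** (1912) 235.
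13. M. A. Krasnosel'skii: *Topological Methods in the Theory of Nonlinear Integral Equations* (Pergamon, 1964).
14. D. H. Sattinger: Adv. Math. **22** (1976) 312; D. Henry: *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981) Chap. 5.
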